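\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mnu}{\mathcal{M}}
\newcommand{\mF}{m_\mathrm{Fermi}}
\newcommand{\mS}{m_\mathrm{seesaw}}
\newcommand{\re}{\mathrm{Re}}
\allowdisplaybreaks

\begin{document}

\title{Models for lepton mixing with six, seven, and eight constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct three renormalizable, non-supersymmetric seesaw models in which symmetries leave only three, two, and one real parameters in the light-neutrino mass matrix. They therefore have six, seven, and eight constraints, and eight is the largest possible number. Each model places all six oscillation observables inside the $1\sigma$ intervals of NuFIT~7.0. All three predict $m_1=0$, $\delta=\pi$, $m_{\beta\beta}\approx3.7$~meV, and a sum rule that reactor experiments can test. The constraints originate in vacuum phases that are multiples of $\pi/14$; we prove that the required vacua exist in open domains of the parameters of the most general potential. The price is a large scalar sector and a choice among finitely many vacua.
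\end{abstract}

\section{Introduction and notation}

We consider the type-I seesaw mechanism~\cite{seesaw} with two right-handed neutrinos~\cite{FGY}. In the notation of ref.~\cite{JL},
\begin{equation}
\mathcal{L}_\mathrm{mass}=-\overline{\ell_L}M_\ell\ell_R-\overline{\nu_R}M_D\nu_L-\tfrac12\,\overline{\nu_R}M_RC\overline{\nu_R}^T+\mathrm{H.c.},
\end{equation}
and the light neutrinos have the mass matrix
\begin{equation}
\mnu=-M_D^TM_R^{-1}M_D,\qquad U^T\mnu\,U=\mathrm{diag}\,(m_1,m_2,m_3).
\label{seesaw}
\end{equation}
Our symmetries make $M_\ell$ diagonal, so $U$ is the lepton mixing matrix. We write it as
\begin{equation}
U=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&\epsilon^\ast\\
-s_{12}c_{23}-c_{12}s_{23}\epsilon&c_{12}c_{23}-s_{12}s_{23}\epsilon&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}\epsilon&-c_{12}s_{23}-s_{12}c_{23}\epsilon&c_{23}c_{13}
\end{pmatrix}
\mathrm{diag}\left(1,e^{i\alpha_{21}/2},e^{i\alpha_{31}/2}\right),
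\label{U}
\end{equation}
with $c_{ij}=\cos\theta_{ij}$, $s_{ij}=\sin\theta_{ij}$, and $\epsilon=s_{13}e^{i\delta}$. There are two mass scales, $\mF\ll\mS$. Like ref.~\cite{JL}, we work at tree level and drop relative corrections of order $(\mF/\mS)^2$.

A generic $\mnu$ has nine rephasing-invariant parameters. A model is said to have $N$ constraints if only $9-N$ of them can be varied continuously. Symmetries cannot fix the overall scale of $\mnu$, hence $N\le8$.

Two zeros in $\mnu$~\cite{FGM} or in $\mnu^{-1}$~\cite{L} give $N=4$. Jur\v{c}iukonis and Lavoura~\cite{JL} built seven further renormalizable models with $N=4$ that fitted the data of 2018 at $1\sigma$. They also noted that two of their sets of conditions may be joined, which gives $N=5$. According to their tables, all those cases need $\sum m_\nu>71$~meV. That exceeds the 95\% bound of $64$~meV since obtained by DESI in $\Lambda$CDM~\cite{DESI}.\footnote{This bound depends on the cosmological model. Recent combinations of data push it down to, or slightly below, the minimum allowed by oscillations, while evolving dark energy relaxes it~\cite{DESI2}.}

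Models with larger $N$ are known, but the JUNO measurement~\cite{JUNO}, which leads to $s_{12}^2=0.3039^{+0.0054}_{-0.0055}$~\cite{nufit}, tests them severely. The renormalizable model of ref.~\cite{GL3} has $N=6$ and needs $s_{12}^2>1/3$, which is excluded. The Littlest Seesaw with a fixed phase~\cite{King} has $N=7$ and gives $s_{12}^2=1-2/(3c_{13}^2)=0.318$, about $2.5\sigma$ too high. Its modular variants~\cite{Shang} reach other values of $\theta_{12}$; they have $N=6$, are supersymmetric, and assume that three moduli sit at fixed points. We know of no model with $N=8$, and of none with $N=7$ that fits the present data at $1\sigma$.

Here we present models with $N=6$, $7$, and $8$ that do fit at $1\sigma$. Let
\begin{equation}
\zeta\equiv e^{i\pi/14},\qquad\gamma_k\equiv\cos(k\pi/14).
\end{equation}
After a rephasing of the lepton fields, our models give
\begin{equation}
\mnu_{\alpha\beta}=a_\alpha a_\beta\,\re\left(\psi_\alpha\psi_\beta^\ast\right),\qquad a_\alpha>0\qquad(\alpha,\beta=e,\mu,\tau),
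\label{master}
\end{equation}
where $(\psi_e,\psi_\mu,\psi_\tau)$ and the $a_\alpha$ are as follows:
\begin{subequations}
\label{models}
\begin{align}
&\text{model A:}&&\left(\zeta^6,\ 1,\ \zeta^3\right),&&a_e,\ a_\mu,\ a_\tau\ \text{free};\label{A}\\
&\text{model B:}&&\left(\zeta^6,\ 2,\ \zeta^2+\zeta^4\right),&&a_\mu=a_\tau;\label{B}\\
&\text{model C:}&&\left(2\zeta^8-\zeta^9,\ 2+\zeta^3,\ 2\zeta^3+\zeta^6\right),&&a_e=a_\mu=a_\tau\equiv a.\label{C}
\end{align}
\end{subequations}
Model~A amounts to three complex conditions,
\begin{equation}
\frac{\mnu_{\mu\tau}^2}{\mnu_{\mu\mu}\mnu_{\tau\tau}}=\gamma_3^2,\qquad
\frac{\mnu_{e\tau}^2}{\mnu_{ee}\mnu_{\tau\tau}}=\gamma_3^2,\qquad
\frac{\mnu_{e\mu}\mnu_{\tau\tau}}{\mnu_{e\tau}\mnu_{\mu\tau}}=\frac{\gamma_6}{\gamma_3^2}.
\label{six}
\end{equation}
Model~B adds to them $|\mnu_{\tau\tau}|=\gamma_1^2\,|\mnu_{\mu\mu}|$. In model~C only the scale is free:
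\begin{equation}
\mnu=a^2\begin{pmatrix}
5-4\gamma_1&4\gamma_5-5\gamma_6&2\gamma_2-\gamma_3+4\gamma_5-2\gamma_6\\
\cdot&5+4\gamma_3&\gamma_3\,(5+4\gamma_3)\\
\cdot&\cdot&5+4\gamma_3
\end{pmatrix}.
\label{eight}
\end{equation}

Several ingredients of the construction are borrowed. Vacuum phases that do not depend on the couplings go back to ref.~\cite{BGG}. Heavy scalar doublets that carry lepton number and acquire small induced vacuum expectation values (VEVs) are from ref.~\cite{Ma1}. Right-handed neutrinos were placed in dihedral doublets in refs.~\cite{GLD4,Dev}, and dihedral groups were used to obtain the angle $\pi/14$ in the quark sector in ref.~\cite{Cabibbo}. Stepwise soft breaking, with one doublet for each charged lepton, follows ref.~\cite{GLTBM}. To our knowledge, the matrices~\eqref{models} and the models that produce them are new.

Section~\ref{secA} is devoted to model~A and section~\ref{secBC} to models~B and~C. In section~\ref{secdata} we diagonalize $\mnu$ in closed form and compare with experiment. Section~\ref{secsum} contains our conclusions.

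\section{Model A}
\label{secA}

\subsection{Symmetries and Lagrangian}

The gauge group is that of the Standard Model. The leptons are the doublets $D_\alpha$, the charged singlets $\alpha_R$, and two right-handed neutrinos $\nu_{\pm R}$. The scalars are one light doublet $\phi_0$ with VEV $v_0$, six heavy doublets $\eta_{\alpha\pm}$ with the same hypercharge, and nine complex gauge singlets $S_{\alpha k}$ ($k=1,2,3$). We call $(S_{\alpha1},S_{\alpha2},S_{\alpha3})$ a \emph{triad}.

The terms of dimension four conserve three lepton numbers $L_\alpha$, under which $D_\alpha$ and $\alpha_R$ have charge $+1$ and $\eta_{\alpha\pm}$ have charge $-1$. They are also invariant under
\begin{subequations}
\begin{align}
R_\alpha:&\quad(S_{\alpha1},S_{\alpha2},S_{\alpha3})\to(\zeta S_{\alpha1},\ \zeta^{-3}S_{\alpha2},\ \zeta^9S_{\alpha3}),\\
R_0:&\quad\nu_{\pm R}\to\zeta^{\pm1}\nu_{\pm R},\quad\eta_{\beta\pm}\to\zeta^{\pm1}\eta_{\beta\pm}\quad(\text{all }\beta),\\
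Z:&\quad\nu_{+R}\leftrightarrow\nu_{-R},\quad\eta_{\beta+}\leftrightarrow\eta_{\beta-},\quad S_{\beta k}\to S_{\beta k}^\ast\quad(\text{all }\beta,k).
\end{align}
\end{subequations}
Fields that are not shown, including the quarks, do not transform. The symmetry $Z$ is internal. We impose no $CP$ symmetry, so $CP$ violation in the quark sector is the standard one.

The terms of lower dimension need only respect
\begin{equation}
Z,\qquad R\equiv R_0R_eR_\mu R_\tau,\qquad P_\alpha\equiv(-1)^{L_\alpha}R_\alpha^{14}.
\label{exact}
\end{equation}
The first two generate the dihedral group with 56 elements. The parity $P_\alpha$ changes the signs of $D_\alpha$, $\alpha_R$, $\eta_{\alpha\pm}$, and $S_{\alpha k}$. We keep every term that these rules allow. The soft-breaking parameters are at the scale $\mF$ and the symmetric mass parameters are at the scale $\mS$. As in ref.~\cite{JL}, keeping $\phi_0$ light requires the usual finetuning.

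The $R_\alpha$ forbid Yukawa couplings of the singlets. Because of $R_0$, the $\alpha_R$ couple only to $\phi_0$ and the $\nu_{\pm R}$ only to the $\eta_{\alpha\pm}$. Using also $L_\alpha$ and $Z$,
\begin{equation}
\mathcal{L}=-\sum_\alpha\overline{D_\alpha}\left[x_\alpha\alpha_R\phi_0+y_\alpha\left(\nu_{+R}\tilde\eta_{\alpha+}+\nu_{-R}\tilde\eta_{\alpha-}\right)\right]-m_R\,\overline{\nu_{+R}}\,C\,\overline{\nu_{-R}}^T+\mathrm{H.c.},
\label{yuk}
\end{equation}
where $\tilde\eta=i\tau_2\eta^\ast$. Thus $M_\ell$ is diagonal, with three independent entries.

For the potential we need the monomials $S_1^pS_2^qS_3^r$ of one triad that are invariant under its $R_\alpha$, where negative powers denote complex conjugates. The conditions are
\begin{equation}
p-3q+9r\equiv0\pmod{28},\qquad|p|+|q|+|r|\le4.
\end{equation}
We may take $r\ge0$, and we note that $|p-3q|\le3(4-r)$. This excludes $r=2$ and $r=4$. For $r=0$, $1$, and $3$ it requires $p-3q=0$, $-9$, and $1$, respectively. Apart from products of the $|S_k|^2$, the only invariants are therefore
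\begin{equation}
S_1^3S_2,\qquad S_2^3S_3,\qquad S_3^3S_1,
\label{klein}
\end{equation}
and their conjugates. These are the three terms of Klein's quartic~\cite{Klein}.

The terms that contain doublets are now easily listed.
\begin{itemize}
\item A term with two doublets and two singlets contains the singlets as $|S_{\beta k}|^2$. By $R$ and the $P_\alpha$ it is diagonal in the doublets, and by $Z$ it is the same for $\eta_{\alpha+}$ and $\eta_{\alpha-}$. This holds for the bare mass terms too.
\item The $P_\alpha$ force any cubic term to consist of $\phi_0$, one $\eta_{\alpha\pm}$, and one singlet of the same flavour. The symmetry $R$ selects $k=1$.
\item By $R_0$, no term with four doublets is linear in the $\eta_{\alpha\pm}$.
\end{itemize}
Up to terms with four doublets, the potential of the heavy doublets is then
\begin{equation}
V_\eta=\sum_\alpha\left\{M_\alpha^2\left(\eta_{\alpha+}^\dagger\eta_{\alpha+}+\eta_{\alpha-}^\dagger\eta_{\alpha-}\right)+\left[f_\alpha\left(S_{\alpha1}\eta_{\alpha+}^\dagger+S_{\alpha1}^\ast\eta_{\alpha-}^\dagger\right)\phi_0+\mathrm{H.c.}\right]\right\}.
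\label{Veta}
\end{equation}
Here $M_\alpha^2$ includes the contributions of the $|S_{\beta k}|^2$; we take it positive and of order $\mS^2$. The complex $f_\alpha\sim\mF$ are the only soft-breaking parameters of model~A.

Write $\langle S_{\alpha1}\rangle=w_\alpha\psi_\alpha$, with $w_\alpha>0$ and $|\psi_\alpha|=1$. Minimizing $V_\eta$ gives
\begin{equation}
\langle\eta_{\alpha+}^0\rangle=-\frac{f_\alpha v_0w_\alpha}{M_\alpha^2}\,\psi_\alpha,\qquad
\langle\eta_{\alpha-}^0\rangle=-\frac{f_\alpha v_0w_\alpha}{M_\alpha^2}\,\psi_\alpha^\ast.
\end{equation}
The terms with four doublets correct this only at relative order $(\mF/\mS)^2$. Hence
\begin{equation}
M_D=\begin{pmatrix}b_e\psi_e&b_\mu\psi_\mu&b_\tau\psi_\tau\\b_e\psi_e^\ast&b_\mu\psi_\mu^\ast&b_\tau\psi_\tau^\ast\end{pmatrix},\quad
M_R=\begin{pmatrix}0&m_R\\m_R&0\end{pmatrix},\quad
b_\alpha\equiv-\frac{y_\alpha^\ast f_\alpha v_0w_\alpha}{M_\alpha^2}.
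\label{MD}
\end{equation}
Equation~\eqref{seesaw} yields $\mnu_{\alpha\beta}=-(2b_\alpha b_\beta/m_R)\,\re(\psi_\alpha\psi_\beta^\ast)$. The phases of the $b_\alpha$ and of $-m_R$ can be absorbed in the lepton fields. This proves equation~\eqref{master}, with $a_\alpha^2=2|b_\alpha^2/m_R|$. The neutrino masses are of order $\mF^4/\mS^3$, so couplings of order one imply $\mS\sim10^6$~GeV.\footnote{The $L_\alpha$ are essential. They forbid $(\phi_0^\dagger\eta_{\alpha+})(\phi_0^\dagger\eta_{\alpha-})$, which would generate much larger masses at one loop~\cite{Ma2}. Since only $f_\alpha$ breaks $L_\alpha$, loop contributions to $\mnu_{\alpha\beta}$ carry the same small factor $f_\alpha f_\beta$ as the tree-level one.}

\subsection{The vacuum}
\label{vacuum}

The doublet VEVs shift those of the singlets at relative order $(\mF/\mS)^2$, so it suffices to study the singlets alone. Put $S_{\alpha k}=\rho_{\alpha k}e^{i\vartheta_{\alpha k}}$, with $\rho_{\alpha k}\ge0$ and $k$ understood modulo~3. By equation~\eqref{klein}, their most general potential is
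\begin{equation}
V_S=W(\rho^2)-\sum_{\alpha,k}\lambda_{\alpha k}\,\rho_{\alpha k}^3\,\rho_{\alpha,k+1}\cos\left(3\vartheta_{\alpha k}+\vartheta_{\alpha,k+1}\right),
\label{VS}
\end{equation}
where $W$ is an arbitrary quadratic polynomial in the $\rho_{\beta k}^2$. No constant phases appear in the cosines because $Z$ makes the $\lambda_{\alpha k}$ real. We take $\lambda_{\alpha k}>0$. Then $V_S\ge F(\rho)$, where $F$ is obtained by setting all the cosines to~1.

\paragraph{The moduli:} Let the coefficients of $F$ be close to those of
\begin{equation}
F_0=\lambda\sum_{\alpha,k}\left(\rho_{\alpha k}^2-w^2\right)^2,\qquad\lambda>0,\quad w\sim\mS.
\end{equation}
The quartic part of $F$ is then positive definite, so the absolute minima of $F$ lie in a fixed bounded set. On that set, $F$ and its derivatives are uniformly close to those of $F_0$. The only zero of $F_0$ is at $\rho_{\alpha k}=w$, where its Hessian is $8\lambda w^2$ times the unit matrix. All the absolute minima of $F$ thus lie in a small ball around that point, and $F$ is strictly convex in that ball. Consequently \emph{$F$ has exactly one absolute minimum}, which is non-degenerate and has all $\rho_{\alpha k}>0$.

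\paragraph{The phases:} At that minimum, $V_S=F$ if and only if $3\vartheta_{\alpha k}+\vartheta_{\alpha,k+1}\equiv0\pmod{2\pi}$ for all $\alpha$ and $k$. This means $\vartheta_{\alpha2}\equiv-3\vartheta_{\alpha1}$, $\vartheta_{\alpha3}\equiv9\vartheta_{\alpha1}$, and $28\,\vartheta_{\alpha1}\equiv0$. The absolute minima of $V_S$ are therefore given by
\begin{equation}
e^{i\vartheta_{\alpha1}}=\zeta^{n_\alpha},\qquad n_\alpha\in\mathbb{Z}_{28}.
\label{phases}
\end{equation}
The arguments of the cosines are linearly independent and the mixed derivatives in $\rho$ and $\vartheta$ vanish at these points. The Hessian is thus positive definite, and there are no massless singlets.

The minimum $(n_e,n_\mu,n_\tau)=(6,0,3)$ gives equation~\eqref{A}. We have imposed only inequalities on the couplings, so this vacuum exists in an open domain of parameter space.

The minima~\eqref{phases} are degenerate in $V_S$, and we assume that Nature sits in the one just named. The vacuum energy can depend on the relative orientation of two flavours only through $|f_\alpha f_\beta|^2\sim\mF^4$. So small a splitting cannot remove minima separated by barriers of order $\mS^4$. We do not determine which minimum it favours.

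Below $\mS$, model~A is the Standard Model with the dimension-five neutrino-mass operator. One-loop running multiplies $\mnu_{\alpha\beta}$ by a factor of the form $I_\alpha I_\beta$ and so preserves the ratios~\eqref{six}~\cite{CK}. The constraints of ref.~\cite{JL} have the same invariance under diagonal rescalings. Since those rescalings change the three $|\mnu_{\alpha\alpha}|$ independently, no further constraint of that kind can be added to model~A.

\section{Models B and C}
\label{secBC}

To go beyond six constraints we must relate the $a_\alpha$ to each other. We enlarge model~A in two ways.

Firstly, a flavour may have several triads $S_{\alpha k}^{(j)}$. The flavours $(e,\mu,\tau)$ have $(1,2,2)$ triads in model~B and $(3,3,3)$ in model~C. Each triad has its own symmetry $R_\alpha^{(j)}$ in the terms of dimension four, and in equation~\eqref{exact} $R_\alpha$ now stands for $\prod_jR_\alpha^{(j)}$.

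Secondly, we add three light doublets $\phi_\alpha$, with VEVs $v_\alpha$. They are invariant under all the previous symmetries, including the $L_\beta$.

The terms of dimensions four and three must furthermore respect
\begin{description}
\item[(a)] the three sign changes $(\alpha_R,\phi_\alpha)\to-(\alpha_R,\phi_\alpha)$;
\item[(b)] the permutations of the triads within each flavour;
\item[(c)] the interchange $\mu\leftrightarrow\tau$ in model~B, and all the permutations of $e$, $\mu$, and $\tau$ in model~C, acting on every field that has a flavour index.
\end{description}
Terms of dimension two may break (a)--(c) by amounts of order $\mF^2$.

\subsection{The mass matrices}

Because of (a), $x_\alpha\alpha_R\phi_0$ in equation~\eqref{yuk} becomes $x_\alpha\alpha_R\phi_\alpha$. The matrix $M_\ell$ remains diagonal, with $m_\alpha=|x_\alpha v_\alpha|$. The mass matrix of the four light doublets is unrestricted, so the $v_\alpha$ can reproduce the three charged-lepton masses.

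Symmetry (a) also keeps the $\phi_\alpha$ out of the cubic terms. Because of (b), equation~\eqref{Veta} holds with $S_{\alpha1}$ replaced by $\sum_jS_{\alpha1}^{(j)}$. Because of (c), $y_\alpha$ and $f_\alpha$ are the same for flavours that are permuted.

Ignore for a moment the soft terms. The singlet potential is then~\eqref{VS}, summed over all the triads, and subsection~\ref{vacuum} applies unchanged. The function $F$ is invariant under (b) and (c). \emph{Since its absolute minimum is unique, that minimum is invariant too.} Therefore $|\langle S_{\alpha1}^{(j)}\rangle|=w_\alpha$ does not depend on $j$, and permuted flavours have equal $w_\alpha$ and equal $M_\alpha^2$. Equations~\eqref{MD} and~\eqref{master} follow as before, with equal $a_\alpha$ for permuted flavours and
\begin{equation}
\psi_\alpha=\sum_j\zeta^{n_\alpha^{(j)}}.
\end{equation}
Equations~\eqref{B} and~\eqref{C} correspond to the minima
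\begin{subequations}
\label{n}
\begin{align}
&\text{model B:}&&n_e=6,&&n_\mu=(0,0),&&n_\tau=(2,4);\\
&\text{model C:}&&n_e=(8,8,23),&&n_\mu=(0,0,3),&&n_\tau=(3,3,6).
\end{align}
\end{subequations}

\subsection{The soft terms}

The symmetries~\eqref{exact} allow the following soft terms for the singlets, with real coefficients:
\begin{equation}
V_\mathrm{soft}=\sum_{\alpha,k}\sum_{j\le j'}m^2_{\alpha kjj'}\,\re\left(S_{\alpha k}^{(j)\ast}S_{\alpha k}^{(j')}\right),\qquad m^2_{\alpha kjj'}\sim\mF^2.
\end{equation}
The minima of $V_S$ have positive-definite Hessians. By the implicit-function theorem each of them survives, displaced at relative order $(\mF/\mS)^2$. Their energies, however, are split at order $\mF^2\mS^2$. We now show that the minima~\eqref{n} can be the lowest ones.

To first order, the energy shift is the value of $V_\mathrm{soft}$ at the unperturbed minimum. The terms with $j=j'$ are the same at all the minima. Two triads of the same flavour, whose first components have relative phase $\chi$, contribute
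\begin{equation}
g=g_1\cos\chi+g_2\cos3\chi+g_3\cos9\chi,
\end{equation}
where $g_1$, $g_2$, and $g_3$ are free for each pair. Let $z=\cos\chi$ and let $z_0$ be its desired value. In equations~\eqref{n}, $z_0$ is $1$, $\gamma_2$, $\gamma_3$, or $-\gamma_1$, so that always $|z_0|>1/2$. Choose $g_3=0$, $g_1=(3-12z_0^2)\,g_2$, and $g_2z_0>0$. Then
\begin{equation}
g(z)-g(z_0)=4g_2\,(z-z_0)^2\,(z+2z_0),
\end{equation}
which is positive for every $z\neq z_0$ in $[-1,1]$. The lowest minima are thus those in which every pair has the desired cosine. This conclusion rests on finitely many strict inequalities, so it persists in an open neighbourhood of the chosen coefficients.

Those cosines fix the $n_\alpha^{(j)}$ of each flavour up to a common shift and a common sign. Both operations are symmetries of $V_S+V_\mathrm{soft}$, separately for each flavour. Hence the vacua~\eqref{n} are absolute minima of the singlet potential. As in model~A, the relative orientation of the flavours is a discrete choice among degenerate minima.

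\section{Confrontation with the phenomenological data}
\label{secdata}

\subsection{Diagonalization}

The matrix~\eqref{master} is the Gram matrix of three vectors $a_\alpha\psi_\alpha$ in the complex plane. It is real, positive semidefinite, and of rank two. One neutrino is therefore massless and $U$ may be taken real. Let
\begin{equation}
K_e=\mnu_{\mu\mu}\mnu_{\tau\tau}-\mnu_{\mu\tau}^2,\quad
K_\mu=\mnu_{ee}\mnu_{\tau\tau}-\mnu_{e\tau}^2,\quad
K_\tau=\mnu_{ee}\mnu_{\mu\mu}-\mnu_{e\mu}^2,
\end{equation}
and let $Q=K_e+K_\mu+K_\tau$ and $T=\mathrm{tr}\,\mnu$. In models~A and~B,
\begin{equation}
K_e=\gamma_4^2\,\mnu_{\mu\mu}\mnu_{\tau\tau},\qquad K_\mu=\gamma_4^2\,\mnu_{ee}\mnu_{\tau\tau},\qquad K_\tau=\gamma_1^2\,\mnu_{ee}\mnu_{\mu\mu}.
\label{K}
\end{equation}
The two nonzero masses have sum $T$ and product $Q$, and the adjugate of $\mnu$ is $Q$ times the projector on the massless state. The ordering must be normal.\footnote{For $m_3=0$, equations~\eqref{K} and the measured angles would give $\mnu_{ee}/\mnu_{\mu\mu}=|U_{\mu3}/U_{e3}|^2>10$. This contradicts $\mnu_{ee}\le m_2$ and $\mnu_{\mu\mu}\ge m_1(1-|U_{\mu3}|^2)>m_2/3$. In model~C the ratio of the nonzero masses is $0.17$, so they cannot be the solar pair.} Hence $m_1=0$, the only physical Majorana phase $\alpha_{21}-\alpha_{31}$ vanishes, and
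\begin{equation}
m_{3,2}=\frac{T\pm\sqrt{T^2-4Q}}{2},\quad
|U_{\alpha1}|^2=\frac{K_\alpha}{Q},\quad
|U_{\alpha3}|^2=\frac{\mnu_{\alpha\alpha}-m_2\left(1-|U_{\alpha1}|^2\right)}{m_3-m_2}.
\label{solution}
\end{equation}
The last formula follows from $\mnu_{\alpha\alpha}=m_2|U_{\alpha2}|^2+m_3|U_{\alpha3}|^2$ and unitarity. The angles are
\begin{equation}
s_{13}^2=|U_{e3}|^2,\qquad s_{12}^2=1-\frac{|U_{e1}|^2}{c_{13}^2},\qquad s_{23}^2=\frac{|U_{\mu3}|^2}{c_{13}^2}.
\label{angles}
\end{equation}
A real $U$ has $\delta=0$ or $\delta=\pi$. By equation~\eqref{U}, $\delta=0$ implies $|U_{\mu1}|^2\ge s_{12}^2c_{23}^2$.

\subsection{Comparison with the global fits}

We use the criterion of ref.~\cite{JL}: a model is viable if it can put all six oscillation observables simultaneously inside the $1\sigma$ intervals of one global fit. A single point suffices to establish this, and table~\ref{table} gives one for each model. Its entries are direct evaluations of equations~\eqref{solution} and~\eqref{angles}. We have made no numerical scan and no joint $\chi^2$ analysis.

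\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c|c||c||}
\hline\hline
model&A&B&C&$1\sigma$ interval\\
constraints&6&7&8&\\
\hline\hline
$\mnu_{ee}=m_{\beta\beta}$ (meV)&\textbf{3.69}&\textbf{3.69}&3.7245&\\
$\mnu_{\mu\mu}$ (meV)&\textbf{28.66}&\textbf{28.26}&27.511&\\
$\mnu_{\tau\tau}$ (meV)&\textbf{26.42}&26.861&27.511&\\
\hline
$K_e$ (meV$^2$)&294.35&295.09&294.22&\\
$K_\mu$ (meV$^2$)&37.90&38.53&41.29&\\
$K_\tau$ (meV$^2$)&100.52&99.12&98.02&\\
$m_2$ (meV)&8.6315&8.6221&8.6547&\\
$m_3$ (meV)&50.139&50.189&50.092&\\
$\sum m_\nu$ (meV)&58.77&58.81&58.75&\\
\hline\hline
$\Delta m_{21}^2$ ($10^{-5}$ eV$^2$)&7.450&7.434&7.490&7.382 -- 7.522\\
$\Delta m_{31}^2$ ($10^{-3}$ eV$^2$)&2.514&2.519&2.509&2.499 -- 2.529\\
$s_{12}^2$&0.3043&0.3022&0.3055&0.2984 -- 0.3093\\
$100\,s_{13}^2$&2.239&2.279&2.277&2.183 -- 2.292\\
$s_{23}^2$&0.512&0.502&0.486&0.465 -- 0.556\\
$\delta$ ($^\circ$)&180&180&180&169 -- 231\\
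\hline\hline
\end{tabular}
\caption{One point of each model. The inputs of models~A and~B are in boldface; the only input of model~C is $a^2=3.385$~meV. The last column is from table~2 of ref.~\cite{nufit} (normal ordering, variant ``ATM-IC23'').}
\label{table}
\end{table}

At all three points $|U_{\mu1}|^2<0.10$ and $s_{12}^2c_{23}^2>0.14$, hence $\delta=\pi$. All three models are therefore viable. Their $\sum m_\nu$ is the smallest that oscillations allow.

The other variant of ref.~\cite{nufit} has $s_{23}^2<0.505$ at $1\sigma$, which the point of model~A slightly exceeds. All three points lie inside the $2\sigma$ intervals of ref.~\cite{Bari}, where $CP$ conservation is disfavoured at $1.4\sigma$.

\subsection{Sum rules}

Let $\kappa=(\Delta m_{21}^2/\Delta m_{31}^2)^{1/4}$ and $t=\cot(3\pi/14)=1.2540$. The first condition~\eqref{six} holds in all three models, as equation~\eqref{eight} shows for model~C. It may be written $\mnu_{\mu\tau}^2=t^2K_e$, that is,
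$|U_{\mu3}U_{\tau3}+\kappa^2U_{\mu2}U_{\tau2}|=t\kappa|U_{e1}|$.
For $\delta=\pi$ and angles in the measured region this reads
\begin{equation}
t\kappa\,c_{12}c_{13}=s_{23}c_{23}\left[c_{13}^2-\kappa^2\left(c_{12}^2-s_{12}^2s_{13}^2\right)\right]+\kappa^2s_{12}c_{12}s_{13}\cos2\theta_{23}.
\label{rule1}
\end{equation}
This depends very weakly on $\theta_{23}$. If we set $\theta_{23}=\pi/4$ and drop $\kappa^2s_{12}^2s_{13}^2\approx10^{-3}$, it becomes $2tu=1-u^2$ for $u=\kappa c_{12}/c_{13}$. The positive root is $u=\tan(3\pi/28)$, so
\begin{equation}
\frac{\Delta m_{21}^2}{\Delta m_{31}^2}\,\frac{\cos^4\theta_{12}}{\cos^4\theta_{13}}\approx\tan^4\frac{3\pi}{28}=0.0150.
\label{reactor}
\end{equation}
The approximation is better than 1\% at the points of table~\ref{table}. Every quantity on the left is measured at reactors. The values of ref.~\cite{nufit} give $0.0150\pm0.0003$ if correlations are ignored.

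In models~A and~B one also has $\mnu_{e\tau}^2=t^2K_\mu$, that is,
$|U_{e3}U_{\tau3}+\kappa^2U_{e2}U_{\tau2}|=t\kappa|U_{\mu1}|$.
For $\delta=0$ the measured angles make the left-hand side smaller than $0.07$ and the right-hand side larger than $0.2$. Thus $\delta=\pi$ throughout the allowed region, and the condition becomes
\begin{equation}
\tan\theta_{23}=\frac{t\kappa s_{12}-s_{13}c_{13}\left(1-\kappa^2s_{12}^2\right)}{\kappa c_{12}\left(\kappa s_{12}c_{13}+ts_{13}\right)}.
\label{rule2}
\end{equation}
With the same input this gives $s_{23}^2=0.511\pm0.012$.

Model~C fixes every dimensionless observable:
\begin{equation}
s_{12}^2=0.3055,\quad s_{13}^2=0.02277,\quad s_{23}^2=0.4860,\quad\delta=\pi,\quad\frac{\Delta m_{21}^2}{\Delta m_{31}^2}=0.02985.
\label{predC}
\end{equation}

\subsection{The discrete choices}

The number $N$ counts continuous parameters only, and we selected the group and the integers $n_\alpha^{(j)}$ with the data in view. The vacua of model~A yield at most $14^2$ textures. With the fields of model~B there are of order $10^4$, and with those of model~C of order $10^8$. In the last case a good fit could well occur by chance, so the agreement in table~\ref{table} is not by itself evidence for model~C. That model shows that the bound $N\le8$ is attained by a viable renormalizable theory. Once its vacuum is fixed, no tree-level parameter is left with which to adjust the predictions~\eqref{predC}.

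\section{Summary and conclusions}
\label{secsum}

We have raised from four to eight, which is the maximum, the number of constraints on the neutrino mass matrix in renormalizable models that meet the viability criterion of ref.~\cite{JL}. We have done so with the much more precise data of 2026. Model~A has six constraints, a single light scalar doublet, and predictions that are stable under one-loop running. Models~B and~C add permutation symmetries and have seven and eight constraints. In each case the vacuum alignment follows from the most general potential allowed by the softly broken symmetries, without any equation among its couplings.

The models have many heavy scalars, they leave the hierarchy $\mF\ll\mS$ unexplained, and they rely on a discrete choice of vacuum. On the other hand, they are easy to refute. All three would be excluded by $CP$ violation in neutrino oscillations, by an inverted ordering, by a sizeable $m_1$, or by a violation of the sum rule~\eqref{rule1} in future JUNO data. A precise measurement of $\theta_{23}$ would separate model~C from the other two.

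\begin{thebibliography}{99}
\bibitem{seesaw} P.~Minkowski, Phys.\ Lett.\ B \textbf{67} (1977) 421.
\bibitem{FGY} P.~H.~Frampton, S.~L.~Glashow, and T.~Yanagida, Phys.\ Lett.\ B \textbf{548} (2002) 119 [hep-ph/0208157].
\bibitem{JL} D.~Jur\v{c}iukonis and L.~Lavoura, \textit{More models for lepton mixing with four constraints}, arXiv:1902.07544.
\bibitem{FGM} P.~H.~Frampton, S.~L.~Glashow, and D.~Marfatia, Phys.\ Lett.\ B \textbf{536} (2002) 79 [hep-ph/0201008].
\bibitem{L} L.~Lavoura, Phys.\ Lett.\ B \textbf{609} (2005) 317 [hep-ph/0411232].
\bibitem{DESI} DESI Collaboration, \textit{DESI DR2 Results II}, arXiv:2503.14738.
\bibitem{DESI2} DESI Collaboration, \textit{DESI DR2 Results IV}, arXiv:2607.27410.
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{nufit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro, and T.~Schwetz, \textit{NuFit 7.0}, arXiv:2612.27390.
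\bibitem{GL3} W.~Grimus and L.~Lavoura, \textit{A three-parameter neutrino mass matrix with maximal CP violation}, arXiv:0810.4516.
\bibitem{King} S.~F.~King, \textit{Littlest Seesaw}, JHEP \textbf{02} (2016) 085 [arXiv:1512.07531].
\bibitem{Shang} E.-H.~Shang, J.-N.~Lu, G.-J.~Ding, and S.~F.~King, arXiv:2601.09598.
\bibitem{BGG} G.~C.~Branco, J.-M.~G\'erard, and W.~Grimus, Phys.\ Lett.\ B \textbf{136} (1984) 383.
\bibitem{Ma1} E.~Ma, Phys.\ Rev.\ Lett.\ \textbf{86} (2001) 2502 [hep-ph/0011121].
\bibitem{GLD4} W.~Grimus and L.~Lavoura, Phys.\ Lett.\ B \textbf{572} (2003) 189 [hep-ph/0305046].
\bibitem{Dev} P.~S.~B.~Dev, J.~Gehrlein, A.~Sengupta, and A.~Soni, arXiv:2605.28923.
\bibitem{Cabibbo} C.~S.~Lam, Phys.\ Lett.\ B \textbf{656} (2007) 193 [arXiv:0708.3665]; A.~Blum, C.~Hagedorn, and A.~Hohenegger, arXiv:0710.5061.
\bibitem{GLTBM} W.~Grimus and L.~Lavoura, \textit{Tri-bimaximal lepton mixing from symmetry only}, arXiv:0811.4766.
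\bibitem{Klein} F.~Klein, Math.\ Ann.\ \textbf{14} (1879) 428.
\bibitem{Ma2} E.~Ma, Phys.\ Rev.\ D \textbf{73} (2006) 077301 [hep-ph/0601225].
\bibitem{CK} S.~Chang and T.~K.~Kuo, \textit{Renormalization invariants of the neutrino mass matrix}, hep-ph/0205147.
\bibitem{Bari} F.~Capozzi, E.~Lisi, F.~Marcone, and A.~Marrone, arXiv:2612.34662.
\end{thebibliography}

\end{document}
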